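\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}{Conjecture}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\mup{\mu_p}
\def\Ex{{\mathbb E}}

\begin{document}
\title{A short proof of an Ahlswede--Khachatrian type theorem for cross $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Siggers and Tokushige proved that for $t\geq 200$ and
$\frac1{t+1}\leq p\leq\frac2{t+3}$, the product of the $p$-weights of two cross
$t$-intersecting families is largest when both consist of the sets with at least
$t+1$ elements in $[t+2]$. They also found all optimal pairs. We give a short,
self-contained proof of this theorem that uses no shifting. The proof works for
$t\geq 13$, and it determines the optimal pairs whenever $t\geq2$ and
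$p\leq\min\{\frac18,\frac1{2\sqrt t}\}$.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]:=\{1,\dots,n\}$. A family $\cA\subset 2^{[n]}$ is \emph{$t$-intersecting}
if any two of its members have at least $t$ common elements. By the theorem of
Erd\H os, Ko and Rado \cite{EKR}, when $n$ is large, a largest $t$-intersecting family
of $k$-sets is obtained by fixing $t$ elements. Ahlswede and Khachatrian \cite{AK1}
solved the problem for every $n$ in terms of Frankl's families
\[
 \cF_i^t:=\big\{F\subset[n]:|F\cap[t+2i]|\geq t+i\big\},\qquad t+2i\leq n.
\]

Their theorem has a weighted counterpart. For $0<p<1$ and $q:=1-p$, the
\emph{$p$-weight} of $\cF\subset2^{[n]}$ is
\[
 \mup(\cF):=\sum_{F\in\cF}p^{|F|}q^{n-|F|}.
\]
The weight $w_i:=\mup(\cF_i^t)$ is the same for all $n\geq t+2i$, so we regard it as a
number defined for every $i\geq0$. For $t\geq 2$ and $p<1/2$ let $w:=\max_i w_i$. Then
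$w_r=w$ exactly when
\begin{equation}\label{eq:range}
 \frac r{t+2r-1}\leq p\leq\frac{r+1}{t+2r+1}
\end{equation}
(see Lemma~\ref{lem:wi}), and no $t$-intersecting family has weight more than $w$
\cite{AK-p,Filmus}.

We call $\cA,\cB\subset2^{[n]}$ \emph{cross $t$-intersecting} if $|A\cap B|\geq t$
whenever $A\in\cA$ and $B\in\cB$. Lee, Siggers and Tokushige proposed the following.

\begin{conj}[\cite{LST}]\label{conj}
If $p$ satisfies \eqref{eq:range}, then $\mup(\cA)\mup(\cB)\leq w_r^2$ for all cross
$t$-intersecting $\cA,\cB\subset2^{[n]}$.
\end{conj}

The case $r=0$ was proved for $t\geq14$ by Frankl, Lee, Siggers and Tokushige
\cite{FLST}, and is now known for all $t$; see Wu and Feng \cite{WF}. Lee, Siggers and
Tokushige proved the case $r=1$ for $t\geq200$ in \cite{LST}. In \cite{LST2} they
treated each fixed $r$ for sufficiently large $t$, and also obtained stability. Both
papers shift the families, view their members as random walks, and estimate the weights
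in a number of cases.

Our aim is a short proof of the main theorem of \cite{LST}, which we state with $13$ in
place of $200$. We write $\cF\cong\cF'$ if a permutation of $[n]$ takes $\cF$ to $\cF'$.

\begin{theorem}\label{thm:main}
Let $n\geq t\geq13$ and $\frac1{t+1}\leq p\leq\frac2{t+3}$. Then all cross
$t$-intersecting $\cA,\cB\subset2^{[n]}$ satisfy
\[
 \mup(\cA)\mup(\cB)\leq w_1^2=\big((t+2)p^{t+1}q+p^{t+2}\big)^2 .
\]
The cases of equality are exactly the following:
\begin{enumerate}
\item $\cA=\cB\cong\cF_0^t$, where $p=\frac1{t+1}$;
\item $\cA=\cB\cong\cF_1^t$, for any $p$ in the range;
\item $\cA=\cB\cong\cF_2^t$, where $p=\frac2{t+3}$.
\end{enumerate}
\end{theorem}

The argument never uses the value of $r$, so we prove a more general statement.

\begin{theorem}\label{thm:general}
Let $n\geq t\geq2$ and $0<p\leq\min\{\frac18,\frac1{2\sqrt t}\}$. Then all cross
$t$-intersecting $\cA,\cB\subset2^{[n]}$ satisfy $\mup(\cA)\mup(\cB)\leq w^2$, with
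equality if and only if $\cA=\cB\cong\cF_r^t$ for some $r$ satisfying \eqref{eq:range}.
\end{theorem}

Theorem~\ref{thm:main} follows at once. For $t\geq13$ we have $\frac2{t+3}\leq\frac18$,
and also $\frac2{t+3}\leq\frac1{2\sqrt t}$ because
$t+3-4\sqrt t=(\sqrt t-1)(\sqrt t-3)\geq0$. For $p$ as in Theorem~\ref{thm:main}, the
solutions of \eqref{eq:range} are $r=1$, together with $r=0$ at the left endpoint and
$r=2$ at the right endpoint. Theorem~\ref{thm:general} also gives Conjecture~\ref{conj}
for all $r\geq1$ and $t\geq4(r+1)^2$, since then
$p\leq\frac{r+1}t\leq\frac1{2\sqrt t}\leq\frac18$. It does not settle the whole
conjecture, and it does not give the stability results of \cite{LST2}.

The first two steps of the proof follow ideas of Pach and Tardos \cite{PT} on
cross-intersecting families of vectors. They showed that in an optimal pair each relevant
coordinate is nearly constant, and they bounded the number of such coordinates by
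entropy. Lemmas~\ref{lem:miss} and~\ref{lem:few} are the $p$-weight analogues. The
exchange in Lemma~\ref{lem:miss} is also related to the generating set method of
\cite{AK1}, which is applied to products in \cite{ZW,WF}. What we add is the way to
finish: a union bound, in the spirit of the spreadness arguments of \cite{KZ}, and one
inequality between binomial tails identify the optimal pair, with no enumeration of
configurations on the relevant coordinates. The proof relies on none of the cited results.

\smallskip\noindent\textbf{Organization:}
Section~\ref{sec:prelim} compares the weights of threshold families, and shows that an
element that matters to an optimal pair is rarely missing from its members. In
Section~\ref{sec:setup} we discard all other elements and show that some $t+d$ remain,
with $d<q/p$. If the smallest members of the two families have sizes $t+s$ and $t+s'$,
there are then two cases. Section~\ref{sec:nonextremal} rules out $s+s'<d$, and
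Section~\ref{sec:extremal} shows that $s+s'\geq d$ leads to Frankl's families.

\section{Preliminaries}\label{sec:prelim}

\subsection{Threshold families}

For $a\geq1$ and $i\geq0$, let $W(a,i)$ be the weight of the family of all subsets of
$[a+i]$ of size at least $a$. Thus $w_i=W(t+i,i)$. Grouping these sets by their $a$-th
smallest element $a+\ell$ gives
\begin{equation}\label{eq:W}
 W(a,i)=p^a\sum_{\ell=0}^i\binom{a+\ell-1}{\ell}q^\ell .
\end{equation}

\begin{lemma}\label{lem:W}
The following hold for all integers $s,s'\geq0$.
\begin{enumerate}
\item[(i)] $W(a,i)$ is strictly increasing in $i$.
\item[(ii)] $p^sW(t,s)\leq w_s$.
\item[(iii)] $W(t+s,s')\,W(t+s',s)\leq w_sw_{s'}$, with equality only if $s=s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum in \eqref{eq:W} is strictly increasing in $i$ and non-decreasing in $a$, which
gives (i) and (ii). For (iii) we may assume $s<s'$. The ratio of the $\ell$-th terms of
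$W(t+s',i)$ and $W(t+s,i)$ is
\[
 p^{s'-s}\prod_{j=0}^{\ell-1}\frac{t+s'+j}{t+s+j},
\]
which is strictly increasing in $\ell$. Hence the ratio of partial sums
$W(t+s',i)/W(t+s,i)$ is strictly increasing in $i$. Comparing $i=s$ with $i=s'$ gives
(iii) with strict inequality.
\end{proof}

The next fact is well known.

\begin{lemma}\label{lem:wi}
For $t\geq2$ and $p<1/2$, the maximum $w$ exists, and $w_r=w$ if and only if
\eqref{eq:range} holds.
\end{lemma}

\begin{proof}
Computing the weights of $\cF^t_{i+1}\setminus\cF^t_i$ and
$\cF^t_i\setminus\cF^t_{i+1}$, we get
\[
 w_{i+1}-w_i=\binom{t+2i}{i+1}p^{t+i+1}q^{i+1}-\binom{t+2i}{i}p^{t+i}q^{i+2}.
\]
This has the sign of $(t+i)p-(i+1)q$, that is, of $p-\frac{i+1}{t+2i+1}$. The fractions
$\frac{i+1}{t+2i+1}$ increase strictly to $1/2$, and the lemma follows.
\end{proof}

\subsection{Optimal pairs}

For fixed $n\geq t$ and $p$, a cross $t$-intersecting pair $\cA,\cB\subset2^{[n]}$ is
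\emph{optimal} if it maximizes $\mup(\cA)\mup(\cB)$. This maximum is positive. So both
families of an optimal pair are non-empty and closed under taking supersets, since adding
a superset of a member keeps the pair cross $t$-intersecting.

A family $\cF$ \emph{ignores} $k\in[n]$ if adding or deleting $k$ never affects
membership in $\cF$. We say that $k$ is \emph{relevant} unless both $\cA$ and $\cB$
ignore it. A \emph{random member} of $\cF$ is one chosen with probability proportional to
its weight.

\begin{lemma}\label{lem:miss}
Let $A$ and $B$ be random members of the families $\cA$ and $\cB$ of an optimal pair.
If $k$ is relevant, then $\Pr(k\notin A)\leq p$ and $\Pr(k\notin B)\leq p$.
\end{lemma}

\begin{proof}
Let $x:=\Pr(k\notin A)$ and $y:=\Pr(k\notin B)$. By symmetry we may assume $y\leq x$.
The families
\[
 \cA^-:=\{F\subset[n]:F\setminus\{k\}\in\cA\}\quad\text{and}\quad
 \cB^+:=\{G\subset[n]:G\cup\{k\}\in\cB\}
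\]
are cross $t$-intersecting, because $F\cap G\supset(F\setminus\{k\})\cap(G\cup\{k\})$.
Their weights are $\frac xq\mup(\cA)$ and $\frac{1-y}p\mup(\cB)$, so optimality gives
\begin{equation}\label{eq:xy}
 x(1-y)\leq pq .
\end{equation}
As $\cA^-\subset\cA$, we have $x\leq q$, with equality only if $\cA$ ignores $k$. The
same holds for $y$ and $\cB$. If $x=q$, then \eqref{eq:xy} forces $y=q$, and $k$ is not
relevant. Hence $x<q$. Finally,
\[
 (x-p)(q-x)=x(1-x)-pq\leq x(1-y)-pq\leq0,
\]
so $y\leq x\leq p$.
\end{proof}

\section{Setup for the proof of Theorem~\ref{thm:general}}\label{sec:setup}

Fix $n$, $t$ and $p$ as in Theorem~\ref{thm:general}. If $r$ satisfies
\eqref{eq:range}, then two copies of $\cF^t_r$ are cross $t$-intersecting and have
product $w^2$. So it suffices to take an arbitrary optimal pair $\cA,\cB$ with
$\mup(\cA)\mup(\cB)\geq w^2$, and to show that $\cA=\cB\cong\cF^t_r$ for some $r$ with
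$w_r=w$. Indeed, if any pair has product at least $w^2$, this shows that the maximum is
exactly $w^2$, so that pair is itself optimal and has the stated form.

Relabel so that the set of relevant elements is $[m]$. Membership of $F$ in either family
depends only on $F\cap[m]$. We may therefore replace $\cA$ and $\cB$ by
$\cA\cap2^{[m]}$ and $\cB\cap2^{[m]}$, and work on the ground set $[m]$. This changes
neither the weights nor the probabilities in Lemma~\ref{lem:miss}. Every member of either
family has at least $t$ elements, so we arrive at the following \textbf{setup}.
\begin{itemize}
\item $\cA,\cB\subset2^{[m]}$ are cross $t$-intersecting, and $m=t+d$ with $d\geq0$.
\item $\mup(\cA)\mup(\cB)\geq w^2\geq w_0^2=p^{2t}$.
\item A random member of either family misses any given $k\in[m]$ with probability at
most $p$.
\item The smallest members of $\cA$ and $\cB$ have sizes $t+s$ and $t+s'$ respectively,
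where $0\leq s,s'\leq d$.
\end{itemize}

The next lemma contains the only numerical estimate in the proof.

\begin{lemma}\label{lem:few}
We have $dp<q$.
\end{lemma}

\begin{proof}
One of the families, say $\cA$, has weight at least $p^t$. Its random member $A$
satisfies $\Ex|A|\geq qm$, so $\Ex(2|A|-m)\geq(q-p)m$. The $q$-weight of a set
$F\subset[m]$ is $(q/p)^{2|F|-m}$ times its $p$-weight. Thus, by Jensen's inequality,
\[
 1\geq\mu_q(\cA)=\mup(\cA)\,\Ex\big[(q/p)^{2|A|-m}\big]
 \geq p^t(q/p)^{(q-p)m}=q^t(q/p)^{(q-p)d-2pt}.
\]
Since $p\leq\frac18$, we have $\ln(1/q)\leq p/q\leq\frac87p$ and
$\ln(q/p)\geq\ln7>\frac{40}{21}$. Taking logarithms,
\[
 (q-p)d\leq2pt+\frac{t\ln(1/q)}{\ln(q/p)}\leq2pt+\frac35pt=\frac{13}5pt .
\]
As $q-p\geq\frac34$ and $p^2t\leq\frac14$, we conclude that
$dp\leq\frac43\cdot\frac{13}5\cdot\frac14=\frac{13}{15}<\frac78\leq q$.
\end{proof}

\section{The non-extremal case}\label{sec:nonextremal}

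\begin{lemma}\label{lem:sum}
The case $s+s'<d$ does not occur.
\end{lemma}

\begin{proof}
Fix $A_0\in\cA$ of size $t+s$, and let $X:=[m]\setminus A_0$, so that $|X|=d-s$. By the
union bound and Lemma~\ref{lem:few}, a random member of $\cB$ contains $X$ with
probability at least $1-dp>p$. Every member of $\cB$ also has at least $t$ elements in
$A_0$. The subsets of $[m]$ with both of these properties have total weight
$p^{d-s}W(t,s)$. So Lemma~\ref{lem:W}(ii) gives
\[
 p\,\mup(\cB)<p^{d-s}W(t,s)\leq p^{d-2s}w .
\]
In the same way $p\,\mup(\cA)<p^{d-2s'}w$. If $s+s'<d$, then multiplying yields
\[
 \mup(\cA)\mup(\cB)<p^{2(d-s-s'-1)}w^2\leq w^2,
\]
contrary to the setup.
\end{proof}

\section{The extremal case}\label{sec:extremal}

We are left with $s+s'\geq d$. The family $\cA$ is contained in the family of all subsets
of $[m]$ of size at least $t+s$, which has weight $W(t+s,d-s)$, and similarly for $\cB$.
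Since $d-s\leq s'$ and $d-s'\leq s$, parts (i) and (iii) of Lemma~\ref{lem:W} give
\begin{align*}
 \mup(\cA)\mup(\cB)&\leq W(t+s,d-s)\,W(t+s',d-s')\\
 &\leq W(t+s,s')\,W(t+s',s)\\
 &\leq w_sw_{s'}\leq w^2 .
\end{align*}
By the setup, all four inequalities are equalities. The second gives $d=s+s'$, the third
gives $s=s'$, and the fourth gives $w_s=w$. The first then says that both $\cA$ and $\cB$
consist of all subsets of $[m]=[t+2s]$ of size at least $t+s$. On the original ground set
this means that $\cA=\cB\cong\cF^t_s$, and $r=s$ satisfies \eqref{eq:range} by
Lemma~\ref{lem:wi}. Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:main}, is
proved. \qed

\end{document}
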